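\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper,margin={0.5in,0.75in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst,palatino,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\newtheorem{ass}[df]{Assumption}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\scr}{\mathscr}
\newcommand{\wtd}{\widetilde}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bk}[1]{\langle {#1}\rangle}
\newcommand{\sgm}{\varsigma}
\newcommand{\blt}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vbb}{\mathbb V}
\newcommand{\Wbb}{\mathbb W}
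\newcommand{\Mbb}{\mathbb M}
\newcommand{\Xbb}{\mathbb X}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\cbf}{\mathbf c}
\numberwithin{equation}{section}

\title{Convergence of Sewing by Cauchy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle
\tableofcontents

\begin{abstract}
Gui \cite{Gui24a} proved that the sewing of conformal blocks of a $C_2$-cofinite vertex operator algebra converges, by constructing differential equations on a family of degenerating curves. We give a short proof of the same theorem, including multiple sewing, families of surfaces and logarithmic modules. The proof estimates the partial sums directly on the unsewn surfaces. It uses no nodal curves, direct image sheaves, projective structures or differential equations.
\end{abstract}

\section*{Introduction}

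A conformal block of a vertex operator algebra (VOA) $\Vbb$ is a linear functional that satisfies the Ward identities on a tensor product of $\Vbb$-modules, one module for each marked point of a compact Riemann surface. When the surface is sewn along pairs of marked points, the matching operation on conformal blocks is an infinite contraction. At first this gives only a formal series in the sewing parameters. Gui \cite[Thm. 13.1]{Gui24a} proved that the series converges whenever $\Vbb$ is $C_2$-cofinite, answering a conjecture of Zhu \cite[Conj. 8.1]{Zhu94} and Huang \cite[Problem 2.2]{Hua16}. Here we reprove this theorem using Cauchy's estimates, the maximum principle and Montel's theorem.

\subsection*{The sewing theorem}

Take a compact Riemann surface with marked points $x_1,\dots,x_N,x',x''$, such that every component contains some $x_i$. Let $\xi,\varpi$ be coordinates on disjoint discs of radii $r,\rho$ about $x',x''$ which avoid the $x_i$. For $0<|q|<r\rho$, the relation $\xi\varpi=q$ defines a sewn surface. Place finitely generated modules $\Wbb_1,\dots,\Wbb_N,\Mbb$ at $x_1,\dots,x_N,x'$, and the contragredient module $\Mbb'$ at $x''$. Let $e_n\in\Mbb(n)\otimes\Mbb'(n)$ represent the identity map of the degree $n$ subspace. The sewing of a conformal block $\psi$ is
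\begin{align*}
\mc S\psi(w)=\sum_{n\geq0}\psi\big(w\otimes (q^{L_0}\otimes 1)e_n\big),\qquad w\in\Wbb_1\otimes\cdots\otimes\Wbb_N.
\end{align*}
Gui's theorem says that this series converges absolutely. We prove it as Theorem \ref{main}, in the generality of \cite{Gui24a}:
\begin{enumerate}[label=(\alph*)]
\item $\Vbb$ is any $\Nbb$-graded $C_2$-cofinite VOA, and $L_0$ need not be diagonalizable on the modules.
\item The genus, the number of sewn pairs and the local coordinates are arbitrary.
\item Convergence holds on the whole domain $0<|q_j|<r_j\rho_j$.
\item Convergence is locally uniform when the surface and $\psi$ vary holomorphically.
\end{enumerate}
The same estimates show that the sum is a conformal block on the sewn surface (Corollary \ref{block}).

\subsection*{Earlier proofs of convergence}

Convergence was obtained for affine VOAs by Tsuchiya--Kanie \cite{TK88} in genus $0$, and by Tsuchiya--Ueno--Yamada \cite{TUY89} in any genus for suitable coordinates. For $C_2$-cofinite VOAs, the basic results in genus $0$ and $1$ are due to Zhu \cite{Zhu96} and Huang \cite{Hua05a,Hua05b}. See \cite{Hua22} for a survey. These works show that the series solves a differential equation with a regular singular point.

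Gui's proof of the general case has the same plan; see also \cite[Sec. 4.3]{Gui26}. Following Damiolini--Gibney--Tarasca \cite{DGT24}, it constructs sheaves of VOAs on the sewn family, nodal fibers included. It then proves a finiteness theorem for covacua by Grauert's base change theorem and Cartan's Theorem B, and lifts $q\partial_q$ to the family. The resulting equation contains a scalar term which is itself only a formal series. To prove that this term converges, one constructs a relative projective structure and computes the term by Schwarzian derivatives. A convergence theorem for systems with simple poles and parameters finishes the proof. Gui--Zhang \cite{GZ24} extend this method to $\Vbb^{\otimes N}$-modules. The recent treatment of holomorphic VOAs by Carpi--Codogni \cite[Thm. 6.2]{CC26} also uses a differential equation and a projective atlas. We know of no earlier proof of the general theorem by a different route.

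Our proof needs none of these constructions. Beyond definitions and elementary function theory, it has two inputs, both of which are also used in \cite{Gui24a}: Miyamoto's spanning set \cite{Miy04}, and Serre duality on a single smooth curve. In return, it does not produce the differential equation or the formula for its scalar term, which have other applications.

\subsection*{Idea of the proof}

Consider one sewn pair, scaled so that $r,\rho>1$, and put $a_n(w)=\psi(w\otimes e_n)$. Inserting one field of bounded weight at a variable point gives a meromorphic section $F_n(w)$ of a vector bundle on the unsewn surface. We look at three parts of its Laurent expansions.
\begin{enumerate}[label=(\arabic*)]
\item The principal parts of $F_n(w)$ at $x',x''$ consist of Laurent coefficients of the $F_m(w)$ with $m<n$. Together with a normal families argument, this bounds the $F_n(w)$ by the values of the $a_n$ on vectors of degree at most $\deg w+D$. The shift $D$ does not depend on $w$.
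\item The Laurent coefficients at $x_i$ are the numbers $a_n(Y_i(u)_kw)$. By $C_2$-cofiniteness, every vector of large degree is a sum of vectors $Y_i(u)_kw$ in which the mode raises the degree by more than $D$. So finitely many vectors $w$ control all the others.
\item For the Virasoro field, one Laurent coefficient at $x'$ is essentially $na_n(w)$.
\end{enumerate}
For $0<s<1$, these facts combine to give
\begin{align*}
\sum_{n\leq\nu}n\,s^n|a_n|\leq C\sum_{n\leq\nu}s^n|a_n|,
\end{align*}
where $|a_n|$ is the norm of $a_n$ on a finite-dimensional space and $C$ is independent of $\nu$. The terms with $n>2C$ therefore make up at most half of any partial sum, so the series converges. The central charge never has to be tracked, since it appears only in the transition functions of the bundle, and the inequality behind (1) holds for every bundle.

Several ingredients are old. The sections $F_n(w)$ are the usual propagation of conformal blocks \cite{TUY89,Zhu94,FB04}. The identity behind (1) is the standard sewing identity \cite{TUY89,NT05,DGT24}, \cite[Lemma 10.2]{Gui24a}. The induction on degree in (2) is modeled on the finiteness proofs of \cite{Zhu96,AN03} and \cite[Sec. 7]{Gui24a}. Fact (3) is the source of the earlier differential equations, and our last step is a form of the classical majorant argument at a regular singular point. Gui \cite{Gui24b} has also shown that convergence of a sewing implies convergence of its propagation. What we add is the estimate in (1), Lemma \ref{step1}, which applies to partial sums before any convergence is known, and the observation that it can replace the differential equation.

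\subsection*{Outline}

Section \ref{sec1} contains the definitions, and Section \ref{sec2} the one consequence of $C_2$-cofiniteness that we need. Section \ref{sec3} introduces the sections $F_n(w)$. Section \ref{sec4} proves an inequality of pure function theory. The theorem is proved in Section \ref{sec5}.

\section{Conformal blocks and their sewing}\label{sec1}

Our definitions are those of \cite{Gui24a}. We write $\Nbb=\{0,1,2,\dots\}$ and $\mc D_r=\{z\in\Cbb:|z|<r\}$. The coefficient of $z^k$ in a Laurent series $f$ is denoted by $[z^k]f$.

\subsection*{Modules}

Let $\Vbb=\bigoplus_{n\in\Nbb}\Vbb(n)$ be a VOA with $\dim\Vbb(n)<\infty$ and conformal vector $\cbf$. A \textbf{module} is a weak $\Vbb$-module with a grading $\Wbb=\bigoplus_{p\in\Nbb}\Wbb(p)$ by finite-dimensional subspaces, such that the modes of $Y(u,z)=\sum_kY(u)_kz^{-k-1}$ satisfy
\begin{align}
Y(u)_k\Wbb(p)\subset\Wbb(p+\wt(u)-k-1)\label{degree}
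\end{align}
for homogeneous $u$. We call $p$ the degree, denote the degree operator by $\wtd L_0$, and put $\Wbb^{\leq p}=\bigoplus_{k\leq p}\Wbb(k)$. By \eqref{degree}, the operator $L_0-\wtd L_0$ preserves degrees and commutes with all modes.

For $u\in\Vbb$ write $Y(z^{L_0}u,z)=\sum_{k\in\Zbb}u[k]z^k$. Then $u[k]$ raises degrees by $k$, and $\cbf[0]=L_0$. The contragredient module $\Wbb'=\bigoplus_p\Wbb(p)^*$ is defined by letting $Y_{\Wbb'}(u,z)$ be the transpose of $Y_\Wbb(e^{zL_1}(-z^{-2})^{L_0}u,z^{-1})$ \cite{FHL93}. Let $\gamma=e^{L_1}(-1)^{L_0}$, an involution of $\Vbb$ which preserves each $\Vbb^{\leq E}$. Since $e^{zL_1}(-z^{-2})^{L_0}z^{L_0}=z^{-L_0}\gamma$,
\begin{align}
\text{the transpose of $u[k]$ on $\Wbb$ is $(\gamma u)[-k]$ on $\Wbb'$.}\label{transpose}
\end{align}

\subsection*{Conformal blocks}

Let $\pi:\mc C\to\mc B$ be a proper surjective holomorphic submersion whose fibers $\mc C_b$ are compact Riemann surfaces, possibly disconnected. Fix disjoint holomorphic sections $\sgm_i$ ($1\leq i\leq N$) and $\sgm_j',\sgm_j''$ ($1\leq j\leq M$), whose values are the \textbf{marked points}. Fix local coordinates $\eta_i,\xi_j,\varpi_j$ along them. These are holomorphic functions defined near the respective sections, zero on them, and injective on each fiber.

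\begin{ass}\label{setting}
Every component of every fiber $\mc C_b$ contains one of the points $\sgm_i(b)$. The sections $\sgm_j',\sgm_j''$ have neighborhoods $U_j',U_j''$ such that
\begin{align*}
(\xi_j,\pi):U_j'\to\mc D_{r_j}\times\mc B,\qquad(\varpi_j,\pi):U_j''\to\mc D_{\rho_j}\times\mc B
\end{align*}
are biholomorphic. These $2M$ sets are pairwise disjoint and meet no $\sgm_i(\mc B)$.
\end{ass}

For $E\in\Nbb$, let $\scr V^{\leq E}$ be the VOA bundle on $\mc C$ with fiber $\Vbb^{\leq E}$ (\cite{Hua97}, \cite[Ch. 6]{FB04}). It is a holomorphic vector bundle of finite rank, and each fiberwise coordinate $z$ trivializes it. If $\zeta$ is another coordinate and
\begin{align*}
\zeta-\zeta(x)=c_0\exp\Big(\sum_{k>0}c_kt^{k+1}\partial_t\Big)t,\qquad t=z-z(x),
\end{align*}
on the fiber through $x$, then the transition from the $z$-trivialization to the $\zeta$-trivialization at $x$ is
\begin{align}
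c_0^{L_0}\exp\Big(\sum_{k>0}c_kL_k\Big).\label{transition}
\end{align}
Near a marked point $x$ we always use the given coordinate, denoted by $z_x$, and its trivialization.

Attach finitely generated modules $\Wbb_i$ and $\Mbb_j$ to $\sgm_i$ and $\sgm_j'$, and attach $\Mbb_j'$ to $\sgm_j''$. Put $\Wbb_\blt=\bigotimes_i\Wbb_i$, $\Mbb_\blt=\bigotimes_j\Mbb_j$ and $\Mbb_\blt'=\bigotimes_j\Mbb_j'$. We grade $\Wbb_\blt$ by total degree. Let $Y_x$ be the vertex operation on the tensor factor attached to $x$, and $Y_i$ the one on $\Wbb_i$.

\begin{df}
A \textbf{conformal block} is a linear map $\psi:\Wbb_\blt\otimes\Mbb_\blt\otimes\Mbb_\blt'\to\scr O(\mc B)$ whose value $\psi_b$ at each $b\in\mc B$ satisfies
\begin{align}
\sum_{x\in\mc C_b\text{ marked}}\Res_x\,\psi_b\big(Y_x(\sigma,z_x)y\big)=0\label{ward}
\end{align}
for all vectors $y$, all $E$, and all meromorphic $\scr V^{\leq E}$-valued $1$-forms $\sigma$ on $\mc C_b$ with poles only at marked points.
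\end{df}

\subsection*{Sewing}

For $n\in\Nbb^M$ put $|n|=\sum_jn_j$, $q^n=\prod_jq_j^{n_j}$ and $\Mbb_\blt(n)=\bigotimes_j\Mbb_j(n_j)$. Let
\begin{align*}
e_n\in\Mbb_\blt(n)\otimes\Mbb_\blt(n)^*\subset\Mbb_\blt\otimes\Mbb_\blt'
\end{align*}
represent the identity map, and set $e_n=0$ for $n\in\Zbb^M\setminus\Nbb^M$.

Let $T_j$ be $L_0-\wtd L_0$ acting on the $j$-th factor of $\Mbb_\blt$. Let $\mc A\subset\End(\Mbb_\blt)$ be the commutative unital algebra generated by $T_1,\dots,T_M$. It commutes with all modes and preserves each $\Mbb_\blt(n)$. Finitely many of the $\Mbb_\blt(n)$ generate $\Mbb_\blt$, and $\mc A$ acts faithfully on their sum. Hence $\dim\mc A<\infty$.

The \textbf{normalized sewing} and the \textbf{sewing} of $\psi$ send $w_\blt\in\Wbb_\blt$ to
\begin{align*}
\wtd{\mc S}\psi(w_\blt)=\sum_{n\in\Nbb^M}\psi(w_\blt\otimes e_n)q^n,\qquad
\mc S\psi(w_\blt)=\sum_{n\in\Nbb^M}\psi\big(w_\blt\otimes q_1^{T_1}\cdots q_M^{T_M}e_n\big)q^n.
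\end{align*}
Thus $\mc S\psi$ has $q_j^{L_0}=q_j^{T_j}q_j^{\wtd L_0}$ inserted on $\Mbb_j$. By the Jordan decomposition, $\prod_jq_j^{T_j}=\exp(\sum_jT_j\log q_j)$ is a finite sum of terms $q^\lambda(\log q)^l\alpha$ with $\lambda\in\Cbb^M$, $l\in\Nbb^M$ and $\alpha\in\mc A$.

\begin{df}
Write $\mc S\psi(w_\blt)=\sum_{\mu,l}c_{\mu,l}\,q^\mu(\log q)^l$. We say that $\mc S\psi$ converges \textbf{absolutely and locally uniformly (a.l.u.)} if, for all $w_\blt$ and $l$, the series $\sum_\mu|c_{\mu,l}(b)|\,|q^\mu|$ converges locally uniformly on $\mc B\times\prod_j(\mc D_{r_j\rho_j}\setminus\{0\})$, for any local branches of the $\log q_j$. For $\wtd{\mc S}\psi$ we require the same on all of $\mc B\times\prod_j\mc D_{r_j\rho_j}$.
\end{df}

To treat all the logarithmic terms at once, put $\Xbb=\mc A\otimes\Wbb_\blt$, with the grading and the operations $Y_i$ of $\Wbb_\blt$. Each $\Xbb^{\leq p}$ is finite-dimensional and stable under multiplication by $\mc A$. Define linear maps
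\begin{align}
a_n:\Xbb\to\scr O(\mc B),\qquad a_n(\alpha\otimes w_\blt)=\psi(w_\blt\otimes\alpha e_n).
\end{align}
Then $\wtd{\mc S}\psi(w_\blt)$ is one of the power series
\begin{align}
\sum_{n\in\Nbb^M}a_n(w)q^n\qquad(w\in\Xbb),\label{series}
\end{align}
and $\mc S\psi(w_\blt)$ is a finite sum of such series multiplied by monomials $q^\lambda(\log q)^l$. So only the series \eqref{series} need to be estimated.

\section{A finiteness lemma}\label{sec2}

From now on $\Vbb$ is \textbf{$C_2$-cofinite}: the span $C_2(\Vbb)$ of the vectors $Y(u)_{-2}v$ has finite codimension in $\Vbb$. Fix any $E\geq2$ such that $\Vbb=\Vbb^{\leq E}+C_2(\Vbb)$. We use the following spanning set, which extends those of \cite{GN03,Buhl02}.

\begin{thm}[{\cite[Lemma 2.4]{Miy04}}]\label{miyamoto}
A weak $\Vbb$-module generated by a vector $w_0$ is spanned by the vectors $Y(v_1)_{k_1}\cdots Y(v_m)_{k_m}w_0$, where $m\geq0$, $k_1<\cdots<k_m$, and $v_1,\dots,v_m$ belong to a fixed homogeneous basis of $\Vbb^{\leq E}$.
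\end{thm}

The next lemma is a variant of \cite[Cor. 7.3]{Gui24a}.

\begin{lm}\label{span}
For each $D\in\Nbb$ there is $p_0\in\Nbb$ such that, for $p>p_0$, every vector of $\Xbb(p)$ is a finite sum of vectors $Y_i(u)_kw$ with $u\in\Vbb^{\leq E}$ and $w\in\Xbb^{\leq p-D-1}$.
\end{lm}

\begin{proof}
It is enough to treat $\Wbb_\blt$. This space is generated under the commuting operations $Y_1,\dots,Y_N$ by finitely many homogeneous vectors $w_0$. Apply Theorem \ref{miyamoto} to each operation in turn. We find that $\Wbb_\blt$ is spanned by the homogeneous vectors $\mu_1\cdots\mu_Nw_0$, where $\mu_i$ is a product of modes of $Y_i$ with strictly increasing indices, as in that theorem.

The $\mu_i$ commute with each other. So if such a vector is nonzero, the last index in each $\mu_i$ is bounded above in terms of $w_0$ and $E$. Hence only finitely many of these vectors are nonzero and have all indices $\geq-D-1$. Let $p_0$ bound their degrees. In each of the other nonzero vectors, some $\mu_i$ begins with a mode of index $\leq-D-2$. This mode can be moved to the front, and by \eqref{degree} it raises the degree by at least $D+1$.
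\end{proof}

\section{One-point functions}\label{sec3}

We need the following classical form of Serre duality; see \cite[Sec. 9.2.9]{FB04} or \cite[Sec. 1.2.3]{Ueno08}.

\begin{thm}[Strong residue theorem]\label{residue}
Let $\scr E$ be a holomorphic vector bundle on a compact Riemann surface, and let $S$ be a finite set that meets every component. For $x\in S$, let $s_x$ be a formal Laurent section of $\scr E$ at $x$ with finitely many negative terms. Suppose that $\sum_{x\in S}\Res_x\bk{s_x,\sigma}=0$ for every meromorphic $\scr E^*$-valued $1$-form $\sigma$ with poles only in $S$. Then the $s_x$ are the expansions of a unique meromorphic section of $\scr E$ with poles only in $S$.
\end{thm}

Let $\scr E$ be the dual bundle of $\scr V^{\leq E}$. Fix $b\in\mc B$, which we omit from the notation. For $w=\alpha\otimes w_\blt$ and $n\in\Zbb^M$, consider at each marked point $x$ the $(\Vbb^{\leq E})^*$-valued Laurent series
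\begin{align*}
u\mapsto\psi\big(Y_x(u,z_x)(w_\blt\otimes\alpha e_n)\big).
\end{align*}
For these series, the hypothesis of Theorem \ref{residue} is exactly \eqref{ward}. They are therefore the expansions of a meromorphic section $F_n(w)$ of $\scr E|_{\mc C_b}$ with poles only at marked points. We extend $F_n$ linearly to $\Xbb$. Nothing will be needed about its dependence on $b$.

At $\sgm_i(b)$ we have
\begin{align}
[\eta_i^k]\,\bk{F_n(w),u}=a_n\big(Y_i(u)_{-k-1}w\big).\label{coefficient}
\end{align}
If $w\in\Xbb^{\leq p}$, the vector on the right lies in $\Xbb^{\leq p+E+k}$. In particular the pole at $\sgm_i(b)$ has order at most $p+E$, for all $n$ and $b$.

On the punctured sewing discs we describe $F_n(w)$ by the $(\Vbb^{\leq E})^*$-valued holomorphic functions
\begin{align*}
f'_{j,n}(\xi_j):u\mapsto\bk{F_n(w),\xi_j^{L_0}u},\qquad
f''_{j,n}(\varpi_j):u\mapsto\bk{F_n(w),\varpi_j^{L_0}\gamma u}.
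\end{align*}
Let $\delta_j$ be the $j$-th unit vector of $\Zbb^M$, and let $T=T_1+\cdots+T_M\in\mc A$.

\begin{lm}
For all $w\in\Xbb$ we have
\begin{gather}
[\xi_j^k]\,f'_{j,n}=[\varpi_j^{-k}]\,f''_{j,n+k\delta_j}\qquad(n\in\Zbb^M,\ k\in\Zbb),\label{neck}\\
\sum_{j=1}^M\bk{[\xi_j^0]\,f'_{j,n},\cbf}=|n|\,a_n(w)+a_n(Tw)\qquad(n\in\Nbb^M).\label{euler}
\end{gather}
\end{lm}

\begin{proof}
Take $w=\alpha\otimes w_\blt$. Evaluated at $u$, the two sides of \eqref{neck} are
\begin{align*}
\psi\big(w_\blt\otimes(u[k]\alpha\otimes1)e_n\big),\qquad
\psi\big(w_\blt\otimes(\alpha\otimes(\gamma u)[-k])e_{n+k\delta_j}\big),
\end{align*}
where the modes act on $\Mbb_j$ and $\Mbb_j'$. By \eqref{transpose}, the two tensors following $w_\blt$ both represent $\alpha u[k]\in\Hom(\Mbb_\blt(n),\Mbb_\blt(n+k\delta_j))$. This proves \eqref{neck}. For \eqref{euler}, note that $\cbf[0]=L_0$ on the $j$-th factor acts on $\Mbb_\blt(n)$ as $n_j+T_j$.
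\end{proof}

\section{An inequality for meromorphic sections}\label{sec4}

In this section we assume that all $r_j,\rho_j>1$. The bundle $\scr E$ may be any holomorphic vector bundle on $\mc C$ that is trivialized near the $\sgm_i(\mc B)$. Fix a continuous Hermitian metric on $\scr E$, a norm on the model fiber, a compact set $K\subset\mc B$, and a number $0<\theta<1$.

Choose $\tau>0$ so small that, over $K$, the closed discs $|\eta_i|\leq\tau$ lie in the coordinate charts, are pairwise disjoint, and miss the discs $|\xi_j|\leq1$ and $|\varpi_j|\leq1$. For $t\in\{\theta,1\}$, let $X_t$ be the compact set obtained from $\pi^{-1}(K)$ by removing all the open discs
\begin{align*}
|\eta_i|<\tau,\qquad|\xi_j|<t,\qquad|\varpi_j|<t.
\end{align*}
For $b\in K$, let $\Omega_b$ be $\mc C_b$ with the closed discs $|\xi_j|\leq\theta$ and $|\varpi_j|\leq\theta$ removed. Removing disjoint closed coordinate discs does not disconnect a surface, so each component of $\Omega_b$ contains some $\sgm_i(b)$.

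A \textbf{$P$-section} on $\Omega_b$ is a meromorphic section $F$ of $\scr E|_{\Omega_b}$ whose poles lie among the $\sgm_i(b)$ and have order at most $P$. Put
\begin{align*}
\|F\|_t=\sup_{X_t\cap\Omega_b}|F|,\qquad J_d(F)=\max_{1\leq i\leq N}\ \max_{k<d}\big|[\eta_i^k]F\big|.
\end{align*}
Note that $\|F\|_1\leq\|F\|_\theta$. The following inequality is of the type introduced by Ehrling \cite{Ehr54}, and we prove it by the usual compactness argument. It is essential that $d$ does not depend on $P$.

\begin{pp}\label{ehrling}
For every $\eps>0$ there is $d\in\Nbb$ with the following property. For each $P\in\Nbb$ there is $C_P>0$ such that
\begin{align*}
\|F\|_1\leq\eps\|F\|_\theta+C_P\,J_d(F)
\end{align*}
for all $b\in K$ and all $P$-sections $F$ on $\Omega_b$.
\end{pp}

\begin{proof}
We first state Montel's theorem in the form we need. Fix $P$, and let $G_k$ be $P$-sections on $\Omega_{b_k}$, with $b_k\in K$, such that
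\begin{align}
\|G_k\|_\theta\leq1,\qquad\|G_k\|_1\geq\eps.\label{bounds}
\end{align}
\emph{Then a subsequence converges to a $P$-section $G$ on some $\Omega_b$, $b\in K$, which also satisfies \eqref{bounds}, and the Laurent coefficients at the $\sgm_i$ converge to those of $G$.}

Indeed, we may assume $b_k\to b$. By the maximum principle, the $\eta_i^PG_k$ are uniformly bounded on $|\eta_i|\leq\tau$. Cover $\Omega_b$ by countably many small charts of $\mc C$ of the form (disc)$\times$(open subset of $\mc B$) on which $\scr E$ is trivial, using $\eta_i$ as the disc coordinate about $\sgm_i(b)$. In each chart, and for large $k$, the $G_k$ (or the $\eta_i^PG_k$) are uniformly bounded holomorphic functions on a fixed disc. Montel's theorem and a diagonal argument give a subsequence that converges locally uniformly in every chart. The limits form a $P$-section $G$, characterized by $G_k(x_k)\to G(x)$ whenever points $x_k\in\mc C_{b_k}$ tend to an unmarked point $x\in\Omega_b$. The Laurent coefficients converge, and $\|G\|_\theta\leq1$. Finally, choose $x_k\in X_1\cap\mc C_{b_k}$ with $|G_k(x_k)|\geq\eps$. These points accumulate in $X_1\cap\mc C_b\subset\Omega_b$, so $\|G\|_1\geq\eps$.

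Now suppose that the proposition fails for some $\eps$, and fix $d\in\Nbb$. Then for some $P$ there are $P$-sections $G_k$ with
\begin{align*}
1=\|G_k\|_\theta\geq\|G_k\|_1>\eps+kJ_d(G_k)\qquad(k=1,2,\dots).
\end{align*}
A limit $H_d$ of these satisfies \eqref{bounds} and $J_d(H_d)=0$. In particular $H_d$ has no poles. We may therefore take a limit once more, now of the sequence $(H_d)_{d\in\Nbb}$ and with $P=0$. This gives a holomorphic section $H$ on some $\Omega_b$ which has $\|H\|_1\geq\eps$ and vanishes to infinite order at every $\sgm_i(b)$. Each component of $\Omega_b$ contains such a point, so $H=0$. This is a contradiction.
\end{proof}

\section{Convergence of sewing}\label{sec5}

\begin{thm}\label{main}
Let $\Vbb$ be $C_2$-cofinite, let the modules $\Wbb_i,\Mbb_j$ be finitely generated, and let the family satisfy Assumption \ref{setting}. Then $\wtd{\mc S}\psi$ and $\mc S\psi$ converge a.l.u. for every conformal block $\psi$.
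\end{thm}

\subsection*{Proof of Theorem \ref{main}}

We must show that each series \eqref{series} converges absolutely and locally uniformly on $\mc B\times\prod_j\mc D_{r_j\rho_j}$. It suffices to do this on $\mc B\times\prod_j\mc D_{r_j'\rho_j'}$ for arbitrary $0<r_j'<r_j$ and $0<\rho_j'<\rho_j$.

Replace $\xi_j,\varpi_j$ by $\xi_j/r_j',\varpi_j/\rho_j'$, and compose $\psi$ with $(r_j')^{\wtd L_0}$ on $\Mbb_j$ and with $(\rho_j')^{\wtd L_0}$ on $\Mbb_j'$. The result is a conformal block for the new coordinates. Indeed, dividing a coordinate by $\lambda$ changes its trivialization by $\lambda^{-L_0}$, and \eqref{degree} gives $Y(\lambda^{-L_0}u,z/\lambda)=\lambda^{-\wtd L_0}Y(u,z)\lambda^{\wtd L_0}$. The change multiplies $a_n$ by $\prod_j(r_j'\rho_j')^{n_j}$. So we may assume that all $r_j,\rho_j>1$, and it remains to prove
\begin{align}
\sup_{b\in K}\sum_{n\in\Nbb^M}s^{|n|}\,|a_n(w)(b)|<\infty\label{goal}
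\end{align}
for all $w\in\Xbb$, all compact $K\subset\mc B$ and all $0<s<1$. This bound gives absolute and uniform convergence on $K$ times any polydisc of radius less than $s$.

Fix $K$ and $s$, choose $\theta\in(s,1)$, and use the notation of Section \ref{sec4}. Fix a homogeneous basis of $\Xbb$, and let $|a_n|_p$ be the maximum of $|a_n(w)|$ over the basis vectors of degree at most $p$. For $b\in K$ and $\nu\in\Nbb$, consider the \emph{finite} sums
\begin{align*}
A_p=\sum_{|n|\leq\nu}s^{|n|}\,|a_n|_p,\qquad\Phi(w)=\sum_{|n|\leq\nu}s^{|n|}\,\|F_n(w)\|_1.
\end{align*}
The symbol $\lesssim$ denotes an inequality up to a constant factor that is independent of $b\in K$, $n$ and $\nu$. The constant may depend on $p$ and on the vectors and modes involved.

\begin{lm}\label{step1}
There is $D\in\Nbb$ such that $\Phi(w)\lesssim A_{p+D}$ for all $p\in\Nbb$ and $w\in\Xbb^{\leq p}$.
\end{lm}

\begin{proof}
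Write $F_n=F_n(w)$. The set $X_\theta$ is the union of $X_1$ and the annuli $\theta\leq|\xi_j|\leq1$ and $\theta\leq|\varpi_j|\leq1$ over $K$. On these compact sets, $|F_n|$ agrees with $|f'_{j,n}|$, respectively $|f''_{j,n}|$, up to a factor $\beta\geq1$ that is independent of $w$, $n$ and $b$.

By \eqref{neck}, the principal part of $f'_{j,n}$ is
\begin{align*}
h=\sum_{k=1}^{n_j}\xi_j^{-k}\cdot[\varpi_j^k]\,f''_{j,n-k\delta_j}.
\end{align*}
Cauchy's estimate on the circle $|\varpi_j|=1$ shows that, for $\theta\leq|\xi_j|\leq1$,
\begin{align*}
|h|\leq R:=\beta\sum_{k=1}^{n_j}\theta^{-k}\|F_{n-k\delta_j}\|_1.
\end{align*}
The function $f'_{j,n}-h$ is holomorphic on the closed unit disc. By the maximum principle, it is bounded there by $\beta\|F_n\|_1+R$. Hence $|f'_{j,n}|\leq\beta\|F_n\|_1+2R$ on the annulus. The same argument applies to $f''_{j,n}$. With $\kappa=2\beta^2$ we obtain
\begin{align*}
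\|F_n\|_\theta\leq\kappa\sum_{m\leq n}\theta^{|m|-|n|}\|F_m\|_1,
\end{align*}
where $m\in\Nbb^M$ and $m\leq n$ is meant componentwise. Multiply by $s^{|n|}$ and sum over $|n|\leq\nu$. Since $s<\theta$, summing a geometric series gives
\begin{align}
\sum_{|n|\leq\nu}s^{|n|}\|F_n\|_\theta\leq\kappa(1-s/\theta)^{-M}\,\Phi(w).\label{annuli}
\end{align}

Apply Proposition \ref{ehrling} with $\eps=(1-s/\theta)^M/(2\kappa)$, and put $D=E+d$. This number is independent of $p$ and $w$. By \eqref{coefficient}, each $F_n$ is a $(p+E)$-section and $J_d(F_n)\lesssim|a_n|_{p+D}$. The proposition and \eqref{annuli} now give
\begin{align*}
\Phi(w)\leq\tfrac12\Phi(w)+C A_{p+D},
\end{align*}
with $C$ independent of $b$ and $\nu$. Since $\Phi(w)$ is finite, the lemma follows.
\end{proof}

\begin{lm}\label{step2}
There is $p_0\in\Nbb$ such that $A_p\lesssim A_{p_0}$ for every $p$.
\end{lm}

\begin{proof}
Take $D$ from Lemma \ref{step1}, and then $p_0$ from Lemma \ref{span}. Let $p>p_0$. Each basis vector of degree $p$ is a finite sum of vectors $Y_i(u)_kw$ with $u\in\Vbb^{\leq E}$ and $w\in\Xbb^{\leq p-D-1}$. By \eqref{coefficient} and Cauchy's estimate on $|\eta_i|=\tau$, we have $|a_n(Y_i(u)_kw)|\lesssim\|F_n(w)\|_1$. Therefore
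\begin{align*}
\sum_{|n|\leq\nu}s^{|n|}\,|a_n(Y_i(u)_kw)|\lesssim\Phi(w)\lesssim A_{p-1}.
\end{align*}
Thus $A_p\lesssim A_{p-1}$, and we conclude by induction on $p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix $p\geq p_0$, and let $w$ be a basis vector of degree at most $p$. Then $Tw\in\Xbb^{\leq p}$. By \eqref{euler} and Cauchy's estimate on the circles $|\xi_j|=1$,
\begin{align*}
|n|\,|a_n(w)|\lesssim\|F_n(w)\|_1+|a_n|_p.
\end{align*}
The two lemmas give $\Phi(w)\lesssim A_{p+D}\lesssim A_{p_0}\leq A_p$. Summing over $n$ and over the finitely many $w$, we find a constant $C>0$, independent of $b\in K$ and $\nu$, such that
\begin{align*}
\boxed{~~\sum_{|n|\leq\nu}|n|\,s^{|n|}\,|a_n|_p\leq C\sum_{|n|\leq\nu}s^{|n|}\,|a_n|_p~~}
\end{align*}
So the terms with $|n|>2C$ contribute at most $A_p/2$ to $A_p$. Hence
\begin{align*}
A_p\leq2\sum_{|n|\leq2C}s^{|n|}\,|a_n|_p.
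\end{align*}
The right side is a continuous function of $b\in K$ that does not depend on $\nu$. Letting $\nu\to\infty$ proves \eqref{goal} for $w\in\Xbb^{\leq p}$, and $p$ can be taken arbitrarily large.
\end{proof}

\begin{rem}
The tensor product structure of $\Wbb_\blt$ and $\Mbb_\blt$ played no role. We may replace $\Wbb_\blt$ by any $\Nbb$-graded space with $N$ commuting $\Vbb$-actions satisfying \eqref{degree}. We may replace $\Mbb_\blt$ by any $\Nbb^M$-graded space with $M$ commuting actions, the $j$-th of which satisfies \eqref{degree} in the $j$-th degree and preserves the other degrees. If both spaces are finitely generated and have finite-dimensional graded pieces, the proof is unchanged. Convergence for modules of this kind was first proved in \cite{GZ24}.
\end{rem}

\subsection*{The sum is a conformal block}

The following statement (compare \cite[Thm. 11.3]{Gui24a}) is not part of Theorem \ref{main}, but it follows from the same estimates.

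\begin{co}\label{block}
Fix $b\in\mc B$, numbers $0<|q_j|<r_j\rho_j$, and values of $\log q_j$. Then the sums $\wtd{\mc S}\psi$ and $\mc S\psi$ at $(b,q)$ are conformal blocks for $\Wbb_\blt$ on the surface obtained from $\mc C_b$ by the sewings $\xi_j\varpi_j=q_j$.
\end{co}

\begin{proof}
Rescale as above so that $|q_j|\leq s<1<r_j,\rho_j$, and take $K=\{b\}$. The sewn surface is obtained by deleting the discs $|\xi_j|\leq|q_j|$ and $|\varpi_j|\leq|q_j|$, and identifying the annuli $|q_j|<|\xi_j|<1$ and $|q_j|<|\varpi_j|<1$ through $\xi_j\varpi_j=q_j$.

Let $w\in\Xbb$. By \eqref{goal}, Lemma \ref{step1} and \eqref{annuli}, we have $\sum_ns^{|n|}\|F_n(w)\|_\theta<\infty$. So $F=\sum_nq^nF_n(w)$ converges to a meromorphic section on $\Omega_b$; near $\sgm_i(b)$ we use the maximum principle and the bound on the pole order. On the $j$-th annulus, \eqref{neck} gives
\begin{align*}
q^n\xi_j^k\cdot[\xi_j^k]\,f'_{j,n}=q^{n+k\delta_j}\varpi_j^{-k}\cdot[\varpi_j^{-k}]\,f''_{j,n+k\delta_j}.
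\end{align*}
These terms are absolutely and locally uniformly summable over $n$ and $k$. To see this, apply Cauchy's estimate on the unit circle to the left side when $k\geq0$, and to the right side when $k<0$. Hence $F$ extends over both annuli, and
\begin{align*}
\sum_nq^nf'_{j,n}(\xi_j)=\sum_nq^nf''_{j,n}(\varpi_j).
\end{align*}
For $\varpi_j=q_j/\xi_j$, the transition function \eqref{transition} is $(-q_j\xi_j^{-2})^{L_0}e^{-L_1/\xi_j}$, which sends $\xi_j^{L_0}u$ to $\varpi_j^{L_0}\gamma u$. The last equality therefore says that $F$ descends to a meromorphic section of the dual of $\scr V^{\leq E}$ on the sewn surface. Its only poles are at the $\sgm_i(b)$, where its expansion is $u\mapsto\sum_nq^na_n(Y_i(u,\eta_i)w)$.

The residue theorem for $\bk{F,\sigma}$ now gives \eqref{ward} on the sewn surface for each functional $w_\blt\mapsto\sum_nq^na_n(\alpha\otimes w_\blt)$, where $\alpha\in\mc A$. Since $E$ may be arbitrarily large, these functionals are conformal blocks. Both sewings are linear combinations of them.
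\end{proof}

\begin{thebibliography}{999999}
\footnotesize

\bibitem[AN03]{AN03}
Abe, T. and Nagatomo, K., 2003. Finiteness of conformal blocks over compact Riemann surfaces. Osaka J. Math., 40, pp.375--391.

\bibitem[Buhl02]{Buhl02}
Buhl, G., 2002. A spanning set for VOA modules. J. Algebra, 254(1), pp.125--151.

\bibitem[CC26]{CC26}
Carpi, S. and Codogni, G., 2026. Vertex operator algebras, partition functions and Teichm\"uller modular forms. arXiv:2605.26972.

\bibitem[DGT24]{DGT24}
Damiolini, C., Gibney, A. and Tarasca, N., 2024. On factorization and vector bundles of conformal blocks from vertex algebras. Ann. Sci. \'Ec. Norm. Sup\'er., 57. arXiv:1909.04683.

\bibitem[Ehr54]{Ehr54}
Ehrling, G., 1954. On a type of eigenvalue problems for certain elliptic differential operators. Math. Scand., 2, pp.267--285.

\bibitem[FB04]{FB04}
Frenkel, E. and Ben-Zvi, D., 2004. Vertex algebras and algebraic curves, 2nd ed. Math. Surveys Monogr. 88, Amer. Math. Soc.

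\bibitem[FHL93]{FHL93}
Frenkel, I., Huang, Y.-Z. and Lepowsky, J., 1993. On axiomatic approaches to vertex operator algebras and modules. Mem. Amer. Math. Soc., no. 494.

\bibitem[GN03]{GN03}
Gaberdiel, M.R. and Neitzke, A., 2003. Rationality, quasirationality and finite W-algebras. Comm. Math. Phys., 238, pp.305--331.

\bibitem[Gui24a]{Gui24a}
Gui, B., 2024. Convergence of sewing conformal blocks. Commun. Contemp. Math., 26(3). arXiv:2011.07450.

\bibitem[Gui24b]{Gui24b}
Gui, B., 2024. Sewing and propagation of conformal blocks. New York J. Math., 30, pp.187--230.

\bibitem[Gui26]{Gui26}
Gui, B. Conformal blocks: vector bundle structures, sewing, and factorization. arXiv:2605.17020.

\bibitem[GZ24]{GZ24}
Gui, B. and Zhang, H., 2024. Analytic conformal blocks of $C_2$-cofinite vertex operator algebras II: convergence of sewing and higher genus pseudo-$q$-traces. arXiv:2411.07707.

\bibitem[Hua97]{Hua97}
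Huang, Y.-Z., 1997. Two-dimensional conformal geometry and vertex operator algebras. Progr. Math. 148, Birkh\"auser.

\bibitem[Hua05a]{Hua05a}
Huang, Y.-Z., 2005. Differential equations and intertwining operators. Commun. Contemp. Math., 7(3), pp.375--400.

\bibitem[Hua05b]{Hua05b}
Huang, Y.-Z., 2005. Differential equations, duality and modular invariance. Commun. Contemp. Math., 7(5), pp.649--706.

\bibitem[Hua16]{Hua16}
Huang, Y.-Z., 2016. Some open problems in mathematical two-dimensional conformal field theory. arXiv:1606.04493.

\bibitem[Hua22]{Hua22}
Huang, Y.-Z., 2022. Convergence in conformal field theory. arXiv:2204.04409.

\bibitem[Miy04]{Miy04}
Miyamoto, M., 2004. Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness. Duke Math. J., 122(1), pp.51--91.

\bibitem[NT05]{NT05}
Nagatomo, K. and Tsuchiya, A., 2005. Conformal field theories associated to regular chiral vertex operator algebras, I: theories over the projective line. Duke Math. J., 128(3), pp.393--471.

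\bibitem[TK88]{TK88}
Tsuchiya, A. and Kanie, Y., 1988. Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group. Adv. Stud. Pure Math., 16, pp.297--372.

\bibitem[TUY89]{TUY89}
Tsuchiya, A., Ueno, K. and Yamada, Y., 1989. Conformal field theory on universal family of stable curves with gauge symmetries. Adv. Stud. Pure Math., 19, pp.459--566.

\bibitem[Ueno08]{Ueno08}
Ueno, K., 2008. Conformal field theory with gauge symmetry. Fields Inst. Monogr. 24, Amer. Math. Soc.

\bibitem[Zhu94]{Zhu94}
Zhu, Y., 1994. Global vertex operators on Riemann surfaces. Comm. Math. Phys., 165(3), pp.485--531.

\bibitem[Zhu96]{Zhu96}
Zhu, Y., 1996. Modular invariance of characters of vertex operator algebras. J. Amer. Math. Soc., 9(1), pp.237--302.

\end{thebibliography}
\end{document}
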